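\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sinf}{S^{n-1}(\infty)}
\newcommand{\E}{{\mathcal E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Hyp}{{\mathbb H}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\title{Phase transitions in hyperbolic space by odd reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pisante and Ponsiglione on entire local minimizers of the Allen--Cahn energy in hyperbolic space with prescribed phases at infinity. We minimize on large balls and compare each minimizer with its own odd reflection. This determines its sign on suitable half-spaces, where the maximum principle for the Laplacian then gives an explicit bound. The boundary values and the convex hull property both follow from this bound. No one-dimensional solution on hyperbolic space and no sliding argument are needed.
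\end{abstract}
\maketitle

{\small \tableofcontents}

\section{Introduction}
Let $n\ge 2$, and denote by $(\Hyp^n,g)$ the hyperbolic space and by $\sinf$ its sphere at infinity. For $\e>0$ and a double well potential $W$, set $W_\e:=\e^{-2}W$. We study the energy
\begin{equation}\label{energy}
\E_\e(u,A):=\int_A \Big(\frac12\|\nabla_g u\|^2+W_\e(u)\Big)\,dVol_g
\end{equation}
and the associated equation
\begin{equation}\label{pde}
\Delta_g u=W_\e'(u).
\end{equation}
The potential $W\in C^2(\R)$ is fixed once and for all, and satisfies
\begin{equation}\label{hyp}
\begin{array}{ll}
i) & W \text{ is even},\\
ii) & W\ge 0, \text{ with equality exactly at } \pm1,\\
iii) & W''(1)>0,\\
iv) & W \text{ decreases strictly on } [0,1] \text{ and increases strictly on } [1,\infty).
\end{array}
\end{equation}
Since a transition between the two wells may have infinite total energy, minimality is understood in the following sense, which is meaningful on any Riemannian manifold.

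\begin{definition}
A function $u\in H^1_{loc}$ is a \emph{local minimizer} of $\E_\e$ if $\E_\e(u,A)\le\E_\e(v,A)$ whenever $A$ is a relatively compact open set, $v\in H^1_{loc}$, and $v-u$ is compactly supported in $A$.
\end{definition}

For small $\e$, the zero level sets of minimizers approximate area minimizing hypersurfaces \cite{Mo}. In $\Hyp^n$ such hypersurfaces can be prescribed at infinity, by the work of Anderson \cite{An}, and one expects the same flexibility for \eqref{pde}. Birindelli and Mazzeo \cite{BM} found a solution that depends only on the signed distance from a hyperplane and tends to $\pm1$ on two complementary spherical caps. Arbitrary open sets were treated by Pisante and Ponsiglione, whose main existence theorem \cite[Theorem 1.2]{PP} is the subject of this paper. In its statement closures are taken in $\Hyp^n\cup\sinf$, and $\conv(F)$ is the closed geodesic convex hull of $F$ in that space.

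\begin{theorem}\label{main}
Let $\Om^+,\Om^-\subset\sinf$ be open and disjoint, and set $F:=\sinf\setminus(\Om^+\cup\Om^-)$. For every $\e>0$ there is a local minimizer
$$
u_\e\in C^2(\Hyp^n)\cap C^0(\Hyp^n\cup\Om^+\cup\Om^-)
$$
of $\E_\e$ which solves \eqref{pde} and equals $\pm1$ on $\Om^\pm$. Its zero level set $\Sigma_\e:=u_\e^{-1}(0)$ has the following properties.
\begin{itemize}
\item[i)] $\Sigma_\e\subseteq\conv(F)$.
\item[ii)] $\partial\Om^+\cap\partial\Om^-\subseteq\overline{\Sigma_\e}\cap\sinf\subseteq F$. In particular $\overline{\Sigma_\e}\cap\sinf=F$ if $\partial\Om^+=\partial\Om^-=F$.
\item[iii)] If $n\le7$ and $\e\le\e_0$, then $\Sigma_\e$ is a $C^2$ hypersurface. Here $\e_0>0$ depends only on $n$ (and on the fixed potential).
\end{itemize}
\end{theorem}

The difficulty is to keep the boundary conditions when $\Hyp^n$ is exhausted by balls. In \cite{PP} this is done with barriers. One first constructs an odd increasing one-dimensional solution, by solving a weighted variational problem on the line. One then forms upper and lower envelopes of its images under isometries, minimizes among functions whose traces lie between the envelopes, and carries the bounds into the interior by sliding. The later gluing construction of Mazzeo and S\'aez \cite{MS}, for widely separated hyperplanes, also starts from the one-dimensional solution. Mramor \cite{Mr1,Mr2} dispenses with it on hyperbolic groups and graphs, where he obtains prescribed phases at infinity from energy and isoperimetric estimates.

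Our proof replaces the construction in \cite{PP} with one observation. Suppose that $u$ minimizes the energy in a ball and equals $1$ on the part of the boundary cut off by a half-space $H$ that stays away from the centre. Let $\sigma$ be the reflection in the hyperplane $P$ bounding $H$. Replacing $u$ by $-u\circ\sigma$ wherever the latter is larger changes neither the boundary values nor the energy, so by the strong maximum principle it changes nothing. Hence $u\ge0$ on $P$, and then throughout the part of the ball in $H$. There $u$ is superharmonic, which yields
\begin{equation}\label{keyintro}
u\ge\tanh\big(\tfrac12\dist_g(\cdot,P)\big).
\end{equation}
This bound does not involve the radius of the ball, $\e$ or $W$, and it gives at once the boundary values and claims i) and ii).

Comparison with a reflected copy goes back to Alexandrov \cite{Al}, and is used in \cite{BM} to prove symmetry results in $\Hyp^n$. Our competitor is an odd version of polarization \cite{BS}. The fact that a reflected competitor of equal energy must solve the equation is exploited by Lopes \cite{Lo}, and reflections have long been combined with a change of sign to locate interfaces in the Ising model \cite{vB,MM}. What we add is the use of these ideas in place of the nonlinear barriers of \cite{PP}.

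The exhaustion by balls and the passage from half-spaces to i) and ii) follow \cite{PP}. So does the blow-up argument for iii), which we include in full and do not claim to simplify. As in \cite{PP}, it rests on Savin's theorem on Euclidean minimizers (Theorem \ref{savin} below). Everything else uses only elementary hyperbolic geometry, the direct method and linear elliptic theory, and no result of \cite{PP} is assumed.

\section{Preliminaries on hyperbolic space and on minimizers}
In this section we choose a model in which half-spaces and convex hulls are the Euclidean ones, and we record the standard properties of minimizers that we need. We write $B_r:=\{x\in\R^n:|x|<r\}$.

\subsection{The Klein ball model}
We identify $\Hyp^n$ with $B_1$, endowed with the metric
$$
g_{ij}(x)=\frac{\delta_{ij}}{1-|x|^2}+\frac{x_ix_j}{(1-|x|^2)^2},
$$
and $\sinf$ with $\partial B_1$ (see \cite{Ra}). The map $x\mapsto 2x/(1+|x|^2)$ is an isometry from the Poincar\'e ball onto this model. It extends to a homeomorphism of $\overline{B_1}$ fixing $\partial B_1$ pointwise, so Theorem \ref{main} has the same meaning in both models. Geodesics are now chords, and hence $\conv(F)$ is the Euclidean convex hull of the compact set $F$. For $r<1$, the set $B_r$ is a geodesic ball centred at $0$.

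Given a unit vector $e\in\R^n$ and $0<t<1$, we define a half-space, its bounding hyperplane and its closed cap at infinity by
$$
H_{e,t}:=B_1\cap\{x\cdot e>t\},\qquad P_{e,t}:=B_1\cap\{x\cdot e=t\},\qquad C_{e,t}:=\partial B_1\cap\{x\cdot e\ge t\}.
$$
The hyperbolic reflection $\sigma$ in $P_{e,t}$ is an isometric involution fixing $P_{e,t}$ pointwise. This hyperplane is the bisector of the distinct points $0$ and $\sigma(0)$, so that
\begin{equation}\label{bisector}
\dist_g(x,\sigma(0))\le\dist_g(x,0)\quad\Longleftrightarrow\quad x\cdot e\ge t.
\end{equation}

\subsection{A subharmonic function}
In $H_{e,t}$ the distance $d:=\dist_g(\cdot,P_{e,t})$ is smooth and satisfies
$$
\sinh d(x)=\frac{x\cdot e-t}{\sqrt{(1-t^2)(1-|x|^2)}},\qquad \|\nabla_g d\|=1,\qquad \Delta_g d=(n-1)\tanh d.
$$
Set $\psi_{e,t}:=\tanh(d/2)$. This function vanishes on $P_{e,t}$, takes values in $(0,1)$ on $H_{e,t}$, and tends to $1$ as $x\to e$. Since $n\ge2$,
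\begin{equation}\label{subharmonic}
\Delta_g\psi_{e,t}=\frac{(n-1)\tanh d-\tanh(d/2)}{2\cosh^2(d/2)}\ge0\qquad\text{in }H_{e,t}.
\end{equation}

\subsection{Minimizers and their limits}\label{minimizers}
Let $0<r<1$. By a \emph{minimizer in $B_r$} we mean a function $u\in H^1(B_r)$, with $|u|\le1$ and Lipschitz trace, that minimizes $\E_\e(\cdot,B_r)$ among all $H^1$ functions with the same trace. The truncation $T(s):=\max\{-1,\min\{s,1\}\}$ does not increase the energy. Hence, by the direct method, every Lipschitz function $\partial B_r\to[-1,1]$ is the trace of a minimizer.

A minimizer is a bounded weak solution of \eqref{pde}, and $W'$ is of class $C^1$. By linear elliptic regularity \cite[Chapters 6, 8 and 9]{GT}, it belongs to $C^2(B_r)\cap C^0(\overline{B_r})$.

The following compactness statement will be used once for the exhaustion and once for the blow-up.

\begin{lemma}\label{compact}
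Fix $\e>0$, and let $R_k\nearrow R\in(0,\infty]$. Let $g_k$ be metrics on $B_{R_k}$ converging in $C^\infty_{loc}$ to a metric $g_\infty$ on $B_R$, and let $u_k:B_{R_k}\to[-1,1]$ be local minimizers of $\E_\e$ for $g_k$. Then a subsequence converges in $C^2_{loc}(B_R)$ to a local minimizer $u$ for $g_\infty$, which solves the corresponding equation \eqref{pde}.
\end{lemma}

\begin{proof}
Interior $W^{2,p}$ and Schauder estimates bound $u_k$ in $C^{2,\alpha}_{loc}$, so a subsequence converges in $C^2_{loc}$ to a solution $u$. Let $v-u$ be compactly supported in $A\subset\subset B_R$. Replacing $v$ by $T(v)$, we may assume that $\f:=v-u$ is bounded. For large $k$ we have $\E_\e(u_k,A)\le\E_\e(u_k+\f,A)$ in the metric $g_k$. Dominated convergence gives $\E_\e(u,A)\le\E_\e(v,A)$ in the metric $g_\infty$.
\end{proof}

\section{Phase transitions in a ball}
In this section we prove \eqref{keyintro}. The reflection argument gives the sign of a minimizer, and once the sign is known only the Laplacian matters.

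\begin{proposition}\label{key}
Let $0<t<r<1$ and $|e|=1$. Let $u$ be a minimizer in $B_r$ such that $u=1$ on $\partial B_r\cap\{x\cdot e\ge t\}$. Then
$$
u\ge\psi_{e,t}\qquad\text{in }B_r\cap H_{e,t}.
$$
\end{proposition}

\begin{proof}
{\it Step 1 (Odd reflection.)} We show that $u\ge0$ on $B_r\cap P_{e,t}$. Let $\sigma$ be the reflection in $P_{e,t}$, and set
$$
L:=B_r\cap\sigma(B_r),\qquad w:=u+u\circ\sigma\in H^1(L)\cap C^0(\overline L),\qquad N:=\{x\in L: w(x)<0\}.
$$
Both $L$ and $w$ are invariant under $\sigma$, and hence so is $N$.

First we check that $w\ge0$ on $\partial L$. By symmetry it suffices to consider a point $x\in\partial B_r\cap\sigma(\overline{B_r})$. Such a point is at least as close to $\sigma(0)$ as to $0$, so $x\cdot e\ge t$ by \eqref{bisector}. Therefore $u(x)=1$ and $w(x)\ge0$.

It follows that $z:=\max\{-w,0\}$ belongs to $H^1_0(L)$, and we extend it by zero to $B_r$. The function
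$$
\tilde u:=u+z=\begin{cases}-u\circ\sigma&\text{in }N,\\ u&\text{in }B_r\setminus N\end{cases}
$$
has the same trace as $u$ and takes values in $[-1,1]$. It also has the same energy: since $W$ is even and $\sigma$ is an isometry,
$$
\E_\e(-u\circ\sigma,N)=\E_\e(u,\sigma(N))=\E_\e(u,N).
$$
Thus $\tilde u$ is a minimizer too, and so a classical solution of \eqref{pde}. The difference $z=\tilde u-u\ge0$ then solves $\Delta_g z=c(x)z$ in $B_r$, with $c$ bounded. It vanishes on $B_r\setminus\sigma(B_r)$, which is nonempty because the two geodesic balls have equal radii and different centres. By the strong maximum principle $z\equiv0$, that is, $w\ge0$ in $L$. On $B_r\cap P_{e,t}\subset L$ we have $w=2u$, and the claim follows.

\vskip3pt\noindent
{\it Step 2 (Linear comparison.)} The hypothesis on $u$ remains true if $t$ is replaced by any $s\in[t,r)$. Step 1 therefore gives $u\ge0$ on $B_r\cap P_{e,s}$ for all such $s$, so that $0\le u\le1$ in $D:=B_r\cap H_{e,t}$. Since $W'\le0$ on $[0,1]$, by \eqref{subharmonic} we have
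$$
\Delta_g u=W_\e'(u)\le0\le\Delta_g\psi_{e,t}\qquad\text{in }D.
$$
On $\partial D\cap\partial B_r$ we have $u=1\ge\psi_{e,t}$, and on the rest of $\partial D$ we have $u\ge0=\psi_{e,t}$. The maximum principle gives $u\ge\psi_{e,t}$ in $D$.
\end{proof}

\section{Entire phase transitions}
We now prove Theorem \ref{main}. We first let the ball exhaust $\Hyp^n$, and then turn to the zero level set of the limit.

\subsection{Construction of the solution}
If $\Om^-$ is empty we take $u_\e\equiv1$, and otherwise, if $\Om^+$ is empty, we take $u_\e\equiv-1$. In these cases all the claims are clear. So assume that both sets are nonempty. Then $\sinf\setminus F$ is disconnected, and since $n\ge2$ the set $F$ contains at least two points. After an isometry, the geodesic joining them passes through the origin, so that
\begin{equation}\label{origin}
0\in\conv(F).
\end{equation}

Denoting by $\dist_E$ the Euclidean distance, define
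$$
\delta(p):=\dist_E(p,\sinf\setminus\Om^+)-\dist_E(p,\sinf\setminus\Om^-),\qquad p\in\sinf.
$$
This function is Lipschitz, positive on $\Om^+$ and negative on $\Om^-$. Let $r_k\nearrow1$, and let $u_{\e,k}$ be a minimizer in $B_{r_k}$ with trace $T\big(k\,\delta(x/r_k)\big)$. By Lemma \ref{compact}, a subsequence converges in $C^2_{loc}(B_1)$ to a local minimizer $u_\e$ that solves \eqref{pde} and satisfies $|u_\e|\le1$.

We claim that, for $|e|=1$ and $0<t<1$,
\begin{equation}\label{bound}
C_{e,t}\subset\Om^\pm\quad\Longrightarrow\quad\pm u_\e\ge\psi_{e,t}>0\quad\text{in }H_{e,t}.
\end{equation}
Indeed, let $C_{e,t}\subset\Om^+$. By compactness of the cap, $k\delta\ge1$ on $C_{e,t}$ for large $k$. If $x\in\partial B_{r_k}$ and $x\cdot e\ge t$, then $x/r_k\in C_{e,t}$, and so $u_{\e,k}(x)=1$. Proposition \ref{key} gives $u_{\e,k}\ge\psi_{e,t}$ in $B_{r_k}\cap H_{e,t}$ for large $k$, and we pass to the limit. If $C_{e,t}\subset\Om^-$, the same argument applies to the minimizers $-u_{\e,k}$.

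Now let $p\in\Om^\pm$. For $t$ close to $1$ we have $C_{p,t}\subset\Om^\pm$, and $\psi_{p,t}(x)\to1$ as $x\to p$. Thus \eqref{bound} shows that $u_\e(x)\to\pm1$ as $x\to p$. Hence $u_\e$ extends continuously to $\Hyp^n\cup\Om^+\cup\Om^-$, with the required values.

\subsection{Position of the zero level set}
\begin{proof}[Proof of {\rm i)} and {\rm ii)}]
Let $x\in B_1\setminus\conv(F)$. Separating $x$ from this compact convex set, we find a unit vector $e$ and a number $t$ such that
$$
\max_{y\in\conv(F)}y\cdot e<t<x\cdot e.
$$
By \eqref{origin} we have $0<t<1$. The cap $C_{e,t}$ is connected and misses $F$, so it lies in $\Om^+$ or in $\Om^-$. Since $x\in H_{e,t}$, \eqref{bound} gives $u_\e(x)\ne0$. This proves i).

The inclusion $\overline{\Sigma_\e}\cap\sinf\subseteq F$ holds because $|u_\e|\to1$ at every point of $\Om^+\cup\Om^-$. Finally, let $p\in\partial\Om^+\cap\partial\Om^-$ and $\rho>0$. The boundary conditions force $u_\e$ to take both signs on the convex set $\{x\in B_1:|x-p|<\rho\}$, so this set meets $\Sigma_\e$. As $\rho$ is arbitrary, $p\in\overline{\Sigma_\e}$.
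\end{proof}

\subsection{Regularity of the zero level set}
For the last claim we use the blow-up argument of \cite{PP}, together with the following result \cite[Theorem 2.3]{Sa}. Its hypotheses on $W$ follow from \eqref{hyp}.

\begin{theorem}[Savin]\label{savin}
Let $W$ be of class $C^2$ on $[-1,1]$ and positive on $(-1,1)$, with $W(\pm1)=W'(\pm1)=0$ and $W''(\pm1)>0$. Let $n\le7$, and let $v:\R^n\to[-1,1]$ be a nonconstant local minimizer of $\int\big(\frac12|\nabla v|^2+W(v)\big)\,dx$. Then the level sets of $v$ are hyperplanes, that is, $v(x)=q(a\cdot x)$ for a unit vector $a$ and a function $q$ of one variable.
\end{theorem}

\begin{proof}[Proof of {\rm iii)}]
By the implicit function theorem, it suffices to find $\e_0$ such that, for $\e\le\e_0$, zero is a regular value of every local minimizer $\Hyp^n\to[-1,1]$ of $\E_\e$. If there is no such $\e_0$, there are $\e_m\searrow0$ and local minimizers $u_m$ of $\E_{\e_m}$ with $|u_m|\le1$ such that, after isometries, $u_m(0)=0$ and $\nabla u_m(0)=0$.

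The functions $v_m(x):=u_m(\e_mx)$ are local minimizers of $\E_1$ on $B_{1/\e_m}$ for the metrics with coefficients $g_{ij}(\e_mx)$, which converge to $\delta_{ij}$ in $C^\infty_{loc}(\R^n)$. By Lemma \ref{compact}, a subsequence converges in $C^2_{loc}$ to a Euclidean local minimizer $v$ with $v(0)=0$ and $\nabla v(0)=0$. By Theorem \ref{savin} we can write $v(x)=q(a\cdot x)$, with $q$ possibly constant. Then
$$
q''=W'(q),\qquad q(0)=q'(0)=0.
$$
Since $W'(0)=0$, uniqueness for this Cauchy problem gives $v\equiv0$. But the zero function is not a local minimizer in $\R^n$. Its energy in $B_R$ is $W(0)|B_R|$, with $W(0)>0$, whereas $\min\{1,R-|x|\}$ has the same trace on $\partial B_R$ and energy $O(R^{n-1})$ as $R\to\infty$. This contradiction proves iii), and completes the proof of Theorem \ref{main}.
\end{proof}

\begin{remark}
The nondegeneracy of the wells enters only through Theorem \ref{savin}. For existence and for claims i) and ii), we have used only that $W\in C^2(\R)$ is even, nonnegative, nonincreasing on $[0,1]$ and zero at $1$.
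\end{remark}

\end{document}
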